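\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}
\begin{document}

\begin{center}
{\LARGE\bf Dessins and Triangulations on a Fixed Curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

By a theorem of Belyi \cite{Be}, a compact Riemann surface $X$ can be defined over $\Qb$ exactly when it carries a non-constant meromorphic function with at most three critical values. Such a function draws a graph on $X$, its dessin d'enfant. As Voevodsky and Shabat \cite{VS} observed, it also presents $X$ as a surface glued from equilateral triangles. The theorem does not say what these graphs and triangulations can look like.

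Bishop \cite{Bi} proved that the dessins of polynomials approximate every plane continuum, and Bishop and Rempe \cite{BR} constructed equilateral triangulations of all non-compact Riemann surfaces. Both proofs use quasiconformal corrections. On a compact surface of positive genus such a correction in general changes the complex structure, so it produces a dessin on some surface near $X$ and not on $X$ itself. Buonerba \cite{Bu} has recently found Belyi maps of bounded ramification on every given curve over $\Qb$, but without control of their shape.

In this paper we solve the approximation problem on a fixed curve, which to our knowledge was open in every positive genus. For a compact connected Riemann surface $X$, each of the following conditions implies the other three.

{\em (i) $X$ can be defined over $\Qb$.

(ii) Every continuum in $X$ whose complementary components are simply connected is a Hausdorff limit of dessins of Belyi maps on $X$.

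(iii) Every continuous conformal metric on $X$ is a limit of equilateral triangulations which induce the given complex structure, in the following sense: the conformal factors converge in measure, the distance functions converge uniformly and the normalized area measures converge weakly.

(iv) For every Riemannian metric on $X$, conformal or not, and every probability measure $\nu$ on $X$, there are equilateral triangulations inducing the given complex structure whose distance functions converge uniformly to that of the metric and whose normalized area measures converge weakly to $\nu$.}

No sets other than those in (ii) are limits of dessins. By (iv), the equilateral triangulations of any one curve over $\Qb$ approximate all closed orientable Riemannian surfaces of the same genus in the measured Gromov--Hausdorff sense. We do not control the vertex degrees or the unnormalized areas, see Question~(4.6).

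Section~1 proves (ii) by keeping track of absolute values in Belyi's algorithm. Section~2 collects estimates for distances. In Section~3 we approximate a conformal metric by one induced by a meromorphic function. In Section~4 we remove the superfluous critical values of that function one at a time, each time changing the metric very little. The two algebraic constructions used there are adapted from \cite{Bu}.

\section*{\S 1 The shapes of dessins}

In this section we determine the Hausdorff limits of the dessins on a curve over $\Qb$.

Throughout the paper $X$ is a compact connected Riemann surface of genus $\gamma$. A {\em Belyi map} on $X$ is a non-constant meromorphic function $\beta$ whose critical values lie in $\{0,1,\infty\}$. Its {\em dessin} is $\beta^{-1}([0,1])$, a connected graph whose complementary components, the faces, are open discs. If $X$ has a Belyi map then it can be defined over $\Qb$, see \cite{Ko}. Whenever $X$ can be defined over $\Qb$ we fix a model. Its algebraic points are dense in $X$, and a function defined over $\Qb$ has algebraic critical values. We use standard facts about Riemann surfaces as in \cite{Fo}.

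{\bf (1.1) Lemma.} {\em Let $S$ be a finite set of algebraic numbers in the open unit disc. There is a non-constant polynomial $B$ such that $B(S)$ and the finite critical values of $B$ lie in $\{0,1\}$ and such that $B^{-1}([0,1])$ lies in the disc $|z|\le 7$.}

{\em Proof.} Suppose first that $S$ is a finite subset of $\Qb$, stable under ${\rm Gal}(\Qb/\QQ)$ and contained in a disc $|z|\le r$. We follow Belyi's algorithm and show that $B$ exists with $B^{-1}([0,1])$ in the disc $|z|\le 6r$. We use induction on the number of irrational elements of $S$ and, when there are none, on $|S|$.

If $S$ consists of at most two rational numbers, an affine map will do. If $S$ has irrational elements, let $P\in\QQ[z]$ be the monic polynomial having these as simple roots and no other roots. Otherwise choose $a<b<c$ in $S$ and put $P=(z-a)^m(z-c)^n$, where $m,n$ are positive integers with $m(c-b)=n(b-a)$. The critical points of this polynomial lie in $\{a,b,c\}$.

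Let $e\ge2$ be the degree of $P$ and let $S'$ consist of $P(S)$ and the finite critical values of $P$. This set is Galois stable. In the first case it has at most $e-1$ irrational elements, and in the second case it is rational and smaller than $S$. The roots and critical points of $P$ lie in the disc $|z|\le r$, so $S'$ lies in the disc of radius $(2r)^e$. Let $B'$ be the polynomial given by induction for $S'$. For $|z|>6r$ we have
\[|P(z)|>(5r)^e\ge 6(2r)^e .\]
Hence $B=B'\circ P$ has the required properties.

For $S$ as in the statement let $F=\QQ(i,S)$. By weak approximation there is a $\lambda\in F$ which is as close to $1$ as we like, while its images under all embeddings other than the given one and its complex conjugate are as small as we like. So we can arrange that $|\lambda|\ge 6/7$ and that all conjugates of the elements of $\lambda S$ lie in the unit disc. We apply the first part to the set of these conjugates and replace $B(z)$ by $B(\lambda z)$. \eop

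The functions in the next proof are modelled on Faber polynomials.

{\bf (1.2) Proposition.} {\em Let $X$ be defined over $\Qb$. Let $K\ne X$ be a continuum with more than one point whose complementary components are simply connected, and let $U\ne X$ be an open neighbourhood of $K$. There is a non-constant function $g$ on $X$, defined over $\Qb$, such that $|g|<1$ on $K$, $|g|>7$ outside $U$ and all finite critical values of $g$ lie in the open unit disc.}

{\em Proof.} The compact set $X\setminus U$ is covered by finitely many components $U_1,\dots,U_s$ of $X\setminus K$. Choose algebraic points $p_j\in U_j$. Let $w$ be the function on $\bigcup U_j$ which on $U_j$ is a Riemann map onto the unit disc with $w(p_j)=0$. Choose $0<r_0<r_1<r_2<1$ with $X\setminus U\subseteq\{|w|\le r_0\}$. Let $\chi:X\to[0,1]$ be a smooth function with compact support in $\bigcup U_j$ which equals $1$ on $\{|w|\le r_2\}$.

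The forms $(r_1/w)^n\,\bar\partial\chi$ tend to $0$ with all derivatives as $n\to\infty$. The line bundle of the divisor $2\gamma p_1$ has no first cohomology. By the open mapping theorem it therefore has smooth sections $v_n\to0$ with $\bar\partial v_n=(r_1/w)^n\,\bar\partial\chi$. For $n>2\gamma$ the function
\[g_n=\chi\cdot(r_1/w)^n-v_n\]
is meromorphic, with poles of order $n$ at the $p_j$ and no other poles.

Outside $\{|w|<r_1\}$ we have $|g_n|\le1+o(1)$. On $\{|w|<r_2\}$ the functions $w^{2\gamma}v_n$ are holomorphic and tend to $0$. Hence, uniformly on $\{0<|w|\le r_1\}$,
\[g_n=(r_1/w)^n(1+o(1)),\qquad w\,\frac{dg_n}{dw}=(r_1/w)^n(-n+o(1)).\]
So $g_n/2$ satisfies the three required inequalities for large $n$. They persist under small perturbations in the Riemann--Roch space of $n\sum p_j$, and the functions defined over $\Qb$ are dense in that space. \eop

{\bf (1.3) Theorem.} {\em Let $X$ be defined over $\Qb$. A non-empty compact set $K\subseteq X$ is a Hausdorff limit of dessins of Belyi maps on $X$ if and only if $K$ is connected and all components of $X\setminus K$ are simply connected.}

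{\em Proof.} Suppose that $K$ has these properties. A point is a limit of closed discs and $X$ is a limit of complements of open discs, so we may assume that $K$ is as in Proposition~(1.2). Apply that proposition to the $\varepsilon$-neighbourhood $U$ of $K$, for small $\varepsilon$. Choose a finite set $A$ of algebraic points in $\{|g|<1\}$ such that every point of $K$ is within $\varepsilon$ of $A$. Apply Lemma~(1.1) to the union of $g(A)$ and the set of finite critical values of $g$. Then $B\circ g$ is a Belyi map whose dessin contains $A$ and lies in $\{|g|\le7\}\subseteq U$.

Conversely let $K$ be the limit of dessins $G_j$. Then $K$ is connected, and for $\gamma=0$ nothing more is needed. Let $\gamma\ge1$. A Jordan curve in $X\setminus K$ lies in a face of $G_j$ for all large $j$, so it bounds a disc which misses $G_j$. It bounds only one disc in $X$, so this disc misses $K$. Thus the components of $X\setminus K$ are simply connected. \eop

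\section*{\S 2 Convergence of conformal metrics}

In this section we define the convergence used in (iii) and estimate how distances change when a metric is altered on small sets.

By a {\em density} on $X$ we mean a conformal metric $\rho=\rho(z)|dz|$ which is continuous and positive outside a finite set and is $O(|z|^{-2/3})$ in a coordinate centred at any exceptional point. It is {\em continuous} if there are no exceptional points. A density has a continuous distance function $d_\rho$ and finite area. We write $m_\rho$ for its area measure divided by the total area.

We write $\rho_j\to\rho$ if $\rho_j/\rho\to1$ in measure, $d_{\rho_j}\to d_\rho$ uniformly and $m_{\rho_j}\to m_\rho$ weakly. This convergence is metrizable. The {\em depth} of a non-empty compact set $B\ne X$ is the largest distance from a point of $B$ to $\partial B$.

Let $T$ be the Riemann sphere with coordinate $y$, and put
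\[V=\{1,-1,\infty\},\qquad \theta=\frac{dy^3}{(y^2-1)^2}.\]
By the Schwarz--Christoffel formula, the density $|\theta|^{1/3}$ makes the upper and lower half planes into equilateral triangles with vertex set $V$. Let $\Delta$ be the diameter of $T$ and $m_T$ its normalized area measure.

For a non-constant holomorphic map $g:X\to T$ we put $\rho_g=|g^*\theta|^{1/3}$. At a point of ramification index $e$ we have
\begin{equation}\tag{$*$}
{\rm ord}(g^*\theta)=e-3\ \mbox{ over $V$},\qquad {\rm ord}(g^*\theta)=3(e-1)\ \mbox{ elsewhere},
\end{equation}
so $\rho_g$ is a density. If all critical values of $g$ lie in $V$ and $c>0$, then $(X,c\rho_g)$ is glued from $2\deg g$ congruent equilateral triangles. These are the {\em equilateral triangulations} which we use in (iii) and (iv).

{\bf (2.1) Lemma.} {\em Let $\rho,\rho'$ be densities and let $B_1,\dots,B_N$ be disjoint non-empty compact proper subsets of $X$. Suppose that positive numbers $\varepsilon\le1$, $\eta$, $\kappa$ and $C$ have the following properties.

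(a) Outside $\bigcup B_i$ we have $\rho'\le(1+\varepsilon)\rho$ and $\rho\le(1+\varepsilon)\rho'$.

(b) For both distance functions, $\partial B_i$ has diameter at most $\eta$ and $B_i$ has depth at most $\kappa$.

(c) A path whose part outside $\bigcup B_i$ has $\rho$-length $L$ meets at most $C(1+L)$ of the $B_i$.

Then $d_{\rho'}\le(1+\varepsilon+2C\eta)\,d_\rho+C\eta+2\kappa$, and the same holds with $\rho$ and $\rho'$ interchanged.}

{\em Proof.} Travel along a path of $\rho$-length $L$, and on meeting a set $B_i$ jump to the last point of the path in $B_i$. The parts actually travelled have total $\rho'$-length at most $(1+\varepsilon)L$. There are at most $C(1+L)$ jumps. Both ends of a jump lie on $\partial B_i$, unless they are ends of the path. So the jumps cost at most $C(1+L)\eta+2\kappa$ in $d_{\rho'}$. In the other direction a path of $\rho'$-length $L$ makes at most $C(1+2L)$ jumps by (a) and (c), and we argue in the same way. \eop

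{\bf (2.2) Corollary.} {\em Let $\rho_j/\rho\to1$ locally uniformly outside a finite set $\Sigma$, and let $\kappa>0$. Suppose that every sufficiently small coordinate disc centred at a point of $\Sigma$ has $\rho_j$-depth at most $\kappa$ for all large $j$. Then $\limsup\|d_{\rho_j}-d_\rho\|_\infty\le2\kappa$.}

{\em Proof.} Apply Lemma~(2.1) to the discs of radius $r$, with $C=|\Sigma|$ and $\eta=O(r^{1/3})$. Let first $j\to\infty$ and then $r\to0$. \eop

{\bf (2.3) Lemma.} {\em Let $g:X\to T$ be non-constant.

(a) If a non-empty compact set $B\ne X$ contains at most $M$ points of each fibre of $g$, then its $\rho_g$-depth is at most $(2M+1)\Delta$.

(b) Let $\sigma$ be a density on $T$ and let $D$ be a closed coordinate disc in $T$ whose radii have $\sigma$-length at most $R$. A component of $g^{-1}(D)$ with at most $M$ points over the centre of $D$ has $g^*\sigma$-diameter at most $2MR$.}

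{\em Proof.} (a) Fix a fibre of $g$. By lifting paths we see that every point of $X$ is within $\Delta$ of it. Suppose that $x\in B$ has distance greater than $(2M+1)\Delta$ from $\partial B$. For small $\delta>0$ choose points $x_0,\dots,x_M$ with $d_{\rho_g}(x,x_j)=j(2\Delta+\delta)$. Choose a point of the fibre within $\Delta$ of each $x_j$. These $M+1$ points are distinct and lie in $B$, a contradiction.

(b) By lifting radii we cover the component by $M$ closed balls of radius $R$. Since it is connected, the bound follows. \eop

{\bf (2.4) Lemma.} {\em If holomorphic maps $g_j:X\to T$ converge uniformly to a non-constant map $g$, then $\rho_{g_j}\to\rho_g$.}

{\em Proof.} The quotients $\rho_{g_j}/\rho_g$ tend to $1$ locally uniformly outside a finite set. For large $j$ the map $g_j$ has the same degree as $g$ and takes a given small disc into a small disc. By Lemma~(2.3)(b), Corollary~(2.2) applies for every $\kappa>0$. The total areas agree, so the area forms converge in $L^1$ by Scheff\'e's lemma. \eop

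The last lemma of this section will reduce (iv) to (iii). The two devices in its proof are familiar in metric geometry.

{\bf (2.5) Lemma.} {\em Let $d$ be the distance function of a Riemannian metric on $X$ and let $\nu$ be a probability measure on $X$. There are continuous densities $\rho_j$ such that $d_{\rho_j}\to d$ uniformly and $m_{\rho_j}\to\nu$ weakly.}

{\em Proof.} We first approximate $d$. Write $\|\cdot\|$ for the Riemannian norm and choose continuous densities $\rho^\pm$ with
\[C^{-1}\|\cdot\|\le\rho^-\le\|\cdot\|\le\rho^+\le C\|\cdot\|.\]
Join every two points of a finite $\delta$-net by a shortest geodesic. At each point of such a geodesic there is a unique conformal norm which agrees with $\|\cdot\|$ in the tangent direction. Let $\rho^*$ be the least of these norms at points on the geodesics, and let $\rho^*=\rho^+$ elsewhere. A Lipschitz path has velocity tangent to a given geodesic at almost all times when it lies on that geodesic. So its $\rho^*$-length is at least its Riemannian length.

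Being lower semicontinuous, $\rho^*$ is the increasing limit of continuous densities $\rho_j\ge\rho^-$. For two points of the net we have $d_{\rho_j}\le d$. Nearly $\rho_j$-shortest paths between them, parametrized with constant speed, subconverge to a Lipschitz path. For each $i$ its $\rho_i$-length is at most $\lim d_{\rho_j}$, and hence so is its $\rho^*$-length. Thus $d_{\rho_j}\to d$ on the net, and $\|d_{\rho_j}-d\|_\infty=O(\delta)$ for large $j$.

It remains to adjust the measure of a continuous density $\rho$. Given $\delta>0$, choose $N\ge\delta^{-3}$ distinct points whose uniform probability measure is close to $\nu$. Fix a non-zero continuous function $\chi\ge0$ supported in the unit disc. In a coordinate centred at each of the points add $(\delta/r)\chi(z/r)|dz|$ to $\rho$, and let $r\to0$. By Corollary~(2.2) the distances eventually change by $O(\delta)$. The area added at each point tends to $\delta^2\int\chi^2$. Since $N\delta^2\ge1/\delta$, these small discs carry all but $O(\delta)$ of the normalized area. \eop

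\section*{\S 3 Metrics induced by meromorphic functions}

Let $\cM$ be the closure of the set of densities $c\rho_g$, where $c>0$ and $g:X\to T$ is non-constant. In this section we show that $\cM$ contains all continuous densities. No hypothesis on the field of definition is needed.

Put $\zeta=e^{2\pi i/3}$, $\cO=\ZZ[\zeta]$ and $k=\QQ(\zeta)$. The elliptic curve $E:y^2=x^3+1$ is isomorphic to $\CC/\cO$. Its endomorphisms $[\alpha]$, $\alpha\in\cO$, are defined over $k$ and multiply the invariant differential $dy/x^2$ by $\alpha$. The function $y:E\to T$ is the quotient by $[\zeta]:(x,y)\mapsto(\zeta x,y)$, and $(dy/x^2)^3=\theta$.

We call a meromorphic cubic differential $q$ on $X$ {\em admissible} if all its non-zero orders belong to $\{-1,1,3\}$, if it has a pole, and if it has more than $4\gamma$ triple zeros. Admissible differentials exist. Indeed, let $Z$ and $P$ be disjoint reduced divisors with $\deg Z=4\gamma+1$ and $\deg P$ large. By Bertini's theorem a general cubic differential with divisor at least $3Z-P$ is admissible.

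The periods of a flat surface are local coordinates on its deformation space, and lattice periods give triangulations, see \cite{Th} and \cite{Ve}. The next proposition is a version of this in which the complex structure does not move.

{\bf (3.1) Proposition.} {\em If $q$ is admissible then $|q|^{1/3}\in\cM$.}

{\em Proof.} Let $\sum_{i=1}^N n_ip_i$ be the divisor of $q$, with distinct $p_i$ and $n_i\ne0$. Let $L$ be the space of functions with at most simple poles at the $p_i$ and no other poles. Let $\hat X\to X$ be the cyclic triple cover on which $q$ has a cube root $\omega$. It is connected, and it is branched exactly where $n_i=\pm1$. The form $\omega$ is holomorphic. Let $\iota$ be the deck transformation with $\iota^*\omega=\zeta\omega$, and let $H$ be the $\zeta$-eigenspace of $\iota^*$ in $H^1(\hat X,\CC)$.

Let $\cN$ be the set of meromorphic functions $h$ which have divisor $\sum n_i(p_i'-p_i)$, with $p_i'$ near $p_i$, and whose value at a fixed further point is near $1$. By Abel's theorem the possible tuples $(p_i')$ form a fibre of a map to the Jacobian. This map is a submersion at $(p_i)$ because $N>2\gamma-2$. So $\cN$ is a complex manifold of dimension $N-\gamma+1=\dim L$. Differentiation at $h=1$ maps its tangent space injectively into $L$, hence onto $L$.

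Outside small discs about the $p_i$ the function $h$ has a cube root near $1$. There the triple covers for $q$ and $hq$ are identified, and $h^{1/3}\omega$ is a cube root of $hq$. Its periods around the boundary circles vanish. So its periods define a class $\Pi(h)\in H$. The derivative of $\Pi$ at $1$ takes $\varphi\in L$ to the class of $\varphi\omega/3$. We claim that this derivative is surjective.

Let $z=w^3$ be a coordinate at a branch point $p_i$. If $n_i=-1$, then $\omega$ has a simple zero at $w=0$, and the holomorphic forms with eigenvalue $\zeta$ and $\zeta^2$ are series in $w^{3j+1}dw$ and $w^{3j}dw$ respectively. If $n_i=1$, then $\omega$ has a triple zero and the two types of series are interchanged. Over a point with $n_i=3$ the zeros of $\omega$ are simple. It follows that every holomorphic form with eigenvalue $\zeta$ lies in $L\omega$.

The cup product identifies the dual of $H$ with the $\zeta^2$-eigenspace. Consider a class in that space which annihilates the image of the derivative. It is orthogonal to all holomorphic forms, so it is represented by a holomorphic form $\omega'$. The product $Q=\omega\omega'$ is a quadratic differential on $X$. By the local description, $Q$ vanishes where $n_i=3$ and is holomorphic except for possible simple poles where $n_i=-1$. Such a pole occurs only if $\omega'$ does not vanish over $p_i$.

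Fix $p_i$ with $n_i=-1$. By the Riemann--Roch theorem some $\varphi\in L$ has a pole at $p_i$ and otherwise has poles only at triple zeros of $q$. The only pole of $\varphi\omega$ is then a double pole over $p_i$. Its cup product with $\omega'$ is a non-zero multiple of the residue of $\varphi\omega\int\omega'$ at this point. As the cup product is zero, $\omega'$ vanishes there. Hence $Q$ is holomorphic and has more than $4\gamma$ zeros. So $Q=0$ and $\omega'=0$, which proves the claim.

Thus $\Pi$ is a submersion at $1$. The space $H$ is defined over $k$, and $k$ is dense in $\CC$. So there are $h_j\to1$ in $\cN$ such that a positive integral multiple of $(h_jq)^{1/3}$ has all its periods in $\cO$. Integration of this multiple from a ramification point gives an equivariant map from the triple cover for $h_jq$ to $\CC/\cO$. It descends to a map $g_j:X\to T$ for which $g_j^*\theta$ is a non-zero constant multiple of $h_jq$.

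Finally, near $p_i$ the densities $|h_jq|^{1/3}$ are $O(|z-p_i'|^{-1/3})$, uniformly in $j$. So small discs have uniformly small diameter and area. By Corollary~(2.2) we obtain $|h_jq|^{1/3}\to|q|^{1/3}$. \eop

{\bf (3.2) Proposition.} {\em If $q$ is admissible and $F$ is a continuous real function on $X$, then $e^F|q|^{1/3}\in\cM$.}

{\em Proof.} Consider the finite sums of functions $f\circ t$, where $t$ is a non-constant meromorphic function on $X$ and $f$ is a continuous real function on the sphere. These sums are uniformly dense in the continuous functions on $X$. To see this, let $\nu$ be a signed measure which annihilates them. Embed $X\setminus\{x_0\}$ in some $\CC^n$ by functions with poles only at $x_0$, and let $t$ run through their linear combinations. We find that $\nu(\{x_0\})=0$ and that the image of $\nu$ in $\CC^n$ has vanishing Fourier transform. Hence $\nu=0$.

So we may assume that $F$ is such a sum. We use induction on the number of terms, for all admissible $q$ at once. The empty sum is dealt with by Proposition~(3.1).

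Write $F=F'+f\circ t$. After adding a constant and making a uniformly small change, we may assume that $f$ is smooth and vanishes near $\infty$. We may also assume that it is locally constant near the critical values of $t$ and near the images of the zeros and poles of $q$. For small $\tau>0$ put
\[R_\tau(z)=\prod_{w\in\tau\ZZ[i]}\Big(1+\frac{c_w}{z-w}\Big),\qquad c_w=\frac{3\tau^2}{\pi}\,\frac{\partial f}{\partial\bar w}(w).\]
There are $O(\tau^{-2})$ non-trivial factors, and $c_w=O(\tau^2)$. The differential $q_\tau=(R_\tau\circ t)\,q$ is admissible, so $\rho_\tau=e^{F'}|q_\tau|^{1/3}$ lies in $\cM$ by induction. We show that $\rho_\tau$ tends to $\rho=e^F|q|^{1/3}$ as $\tau\to0$.

For $c_w\ne0$ let $D_w$ be the disc $|z-w|\le\tau^{3/2}$. Outside these discs $\sum|c_w/(z-w)|^2=O(\tau)$, so
\[\log|R_\tau(z)|={\rm Re}\sum_w\frac{c_w}{z-w}+O(\tau).\]
The sum is a Riemann sum for the Cauchy--Pompeiu integral
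\[3f(z)=\frac3\pi\int\frac{\partial f}{\partial\bar w}(w)\,\frac{dA(w)}{z-w}.\]
For fixed $\delta>0$ the region $|z-w|<\delta$ contributes $O(\delta+\tau^{1/2})$ to both the sum and the integral, and the remaining part of the sum converges uniformly in $z$. Thus $|R_\tau|^{1/3}e^{-f}\to1$ uniformly outside the discs. On $D_w$ the same estimate bounds the product of the other factors, so that $|R_\tau(z)|=O(1+\tau^2/|z-w|)$.

Let the $B_i$ be the components of the sets $t^{-1}(D_w)$. They stay away from the critical points of $t$ and from the zeros and poles of $q$. For both $\rho$ and $\rho_\tau$ each of them has diameter $O(\tau^{3/2})$ and area $O(\tau^3)$, so their total area is $O(\tau)$. A path from one of them to another crosses a lift of an annulus $\tau/4\le|z-w|\le\tau/3$. So Lemma~(2.1) applies with $\varepsilon\to0$, with $\eta,\kappa=O(\tau^{3/2})$ and with $C=O(1/\tau)$. Since $C\eta\to0$, we obtain $\rho_\tau\to\rho$. \eop

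{\bf (3.3) Theorem.} {\em Every continuous density $\rho$ on $X$ lies in $\cM$.}

{\em Proof.} Let $q$ be admissible. Let $F_j$ be the function $\log(\rho/|q|^{1/3})$ truncated above at $j$ and below at $-j$. It is continuous on $X$, so $\rho_j=e^{F_j}|q|^{1/3}$ lies in $\cM$. We have $\rho_j\le\rho+|q|^{1/3}$, and $\rho_j=\rho$ outside shrinking neighbourhoods of the zeros and poles of $q$. Corollary~(2.2) and dominated convergence give $\rho_j\to\rho$. \eop

\section*{\S 4 Equilateral triangulations}

Let $\cE\subseteq\cM$ be the closure of the set of equilateral triangulations of $X$. In this section we prove that $\cE=\cM$ if $X$ can be defined over $\Qb$.

For $0\ne\alpha\in\cO$ the endomorphism $[\alpha]$ of $E$ induces a Latt\`es map $\ell_\alpha\in k(y)$ with $\ell_\alpha^*\theta=\alpha^3\theta$. By $(*)$ it maps $V$ into $V$, is branched only over $V$ and has ramification indices at most $3$. So replacing $g$ by $\ell_\alpha\circ g$ moves the critical values and merely rescales $\rho_g$.

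The following lemma is a form over $k$ of the construction in the proof of Lemma~3.1 in \cite{Bu}. What matters for us is that the factor $1-\mu^2/y^2$ is close to $1$ when $\mu$ is small.

{\bf (4.1) Lemma.} {\em Let $\mu\in k\setminus\{0,\pm1\}$ and suppose that $(1+\mu)/(1-\mu)=\xi^3$ with $\xi\in k$. There is a $b_\mu\in k(y)$ such that $b_\mu^*\theta$ is a non-zero constant multiple of $(1-\mu^2/y^2)\,\theta$. It is branched only over $V$ and maps $V\cup\{\mu\}$ into $V$.}

{\em Proof.} On the curve $v^3=y(y^2-1)(y^2-\mu^2)$ we have
\[(y\pm\mu/y)^2=(v/y)^3+(1\pm\mu)^2.\]
So this curve has two maps
\[P=\big(v/y,\ y+\mu/y\big),\qquad Q=\big(\xi^2v/y,\ \xi^3(y-\mu/y)\big)\]
to the elliptic curve $y_1^2=x_1^3+(1+\mu)^2$. They pull back $dy_1/x_1^2$ to
\[(y^2-\mu)\frac{dy}{v^2}\qquad\mbox{and}\qquad\xi^{-1}(y^2+\mu)\frac{dy}{v^2}\]
respectively. Choose $0\ne a\in\cO$ with $a\xi^2\in\cO$ and put $\Phi=[a\xi^2]P+[a]Q$, using the group law. Then
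\[\Phi^*\frac{dy_1}{x_1^2}=\frac{2a}{\xi(1-\mu)}\,(y^2-\mu^2)\frac{dy}{v^2}.\]
The map $\Phi$ is defined over $k$ and carries the automorphism $v\mapsto\zeta v$ to $[\zeta]$. Hence $b_\mu=(y_1\circ\Phi)/(1+\mu)$ lies in $k(y)$. Cubing the last formula gives the assertion about $b_\mu^*\theta$.

The differential $(1-\mu^2/y^2)\theta$ has order $-2$ on $V\cup\{0\}$, order $1$ at $\pm\mu$ and order $0$ elsewhere. The remaining assertions therefore follow from $(*)$. \eop

{\bf (4.2) Proposition.} {\em If all critical values of $g:X\to T$ lie in $\PP^1(k)$ then $\rho_g\in\cE$.}

{\em Proof.} We use induction on the number of critical values outside $V$. If there are none, $\rho_g$ is an equilateral triangulation. Otherwise let $z$ be one of them and let $P$ be a point of $E$ over $z$. If $P$ has finite order $N$, the induction hypothesis applies to $\ell_N\circ g$ and we are done.

Suppose that $P$ has infinite order. The closure of $\cO P$ is an infinite closed subgroup of $E$ whose tangent space is stable under $\zeta$, so it is all of $E$. Hence there are non-zero $\alpha_j\in\cO$ with $z_j=\ell_{\alpha_j}(z)\to0$. The points of $E$ over $0$ have order $2$, so $z_j\ne0$. Define $\lambda\in k(y)$ by
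\[\frac{1+\lambda}{1-\lambda}=\Big(\frac{\sqrt{-3}+y}{\sqrt{-3}-y}\Big)^3.\]
It has simple poles at the three points of $V$ and is totally ramified over $\pm1$. By $(*)$, $\lambda^*\theta$ is a constant multiple of $\theta$. As $\lambda$ has a simple zero at $0$, the numbers $\mu_j=\lambda(z_j)$ tend to $0$ and satisfy the hypotheses of Lemma~(4.1) for large $j$.

Put $f_j=\lambda\circ\ell_{\alpha_j}\circ g$. Then $\rho_{f_j}=c_j\rho_g$ with $c_j\ge1$. The critical values of $b_{\mu_j}\circ f_j$ lie in $\PP^1(k)$. Fewer of them lie outside $V$ than for $g$, because $z$ has been sent to $V$. By induction,
\[\rho_j'=(\psi_j\circ f_j)\,\rho_{f_j}\in\cE,\qquad\mbox{where }\ \psi_j(y)=|1-\mu_j^2/y^2|^{1/3}.\]
We show that $\rho_j'/c_j\to\rho_g$.

Let $n=\deg g$ and $r_j=|\mu_j|^{1/2}$, and assume that $r_j<1/4$. We apply Lemma~(2.1) to $\rho_{f_j}$ and $\rho_j'$, taking for the $B_i$ the components of $f_j^{-1}(\{|y|\le r_j\})$. Condition (a) holds with $\varepsilon=O(|\mu_j|)$.

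The map $\lambda\circ\ell_{\alpha_j}$ is unbranched over the disc $|y|\le1/2$. So a component of $f_j^{-1}(\{|y|\le1/2\})$ contains at most $n$ points over $0$, and hence at most $n$ of the $B_i$. A path between sets $B_i$ in different components crosses the preimage of the annulus $1/4\le|y|\le1/2$. Thus condition (c) holds with a constant $C$ depending only on $n$.

Since $\psi_j\le1+|\mu_j/y|^{2/3}$, the radii of the disc $|y|\le r_j$ have length at most $8r_j$ for both $|\theta|^{1/3}$ and $\psi_j|\theta|^{1/3}$. By Lemma~(2.3)(b), condition (b) holds with $\eta=\kappa=16nr_j$. Dividing the conclusion of Lemma~(2.1) by $c_j$, we see that the distance functions of $\rho_j'/c_j$ converge uniformly to that of $\rho_g$.

Finally $f_j$ pushes $m_{\rho_g}$ forward to $m_T$, and $\psi_j^2\to1$ in $L^1(m_T)$ by dominated convergence. So $\psi_j^2\circ f_j\to1$ in $L^1(m_{\rho_g})$. This gives convergence in measure and convergence of the normalized areas. \eop

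To make critical values rational we use the method of Lemma~1.2 in \cite{Bu}, which is a variant of an argument of Bogomolov and Tschinkel \cite{BT}. Because $k$ is dense in $\CC$, the maps can be chosen close to the identity.

{\bf (4.3) Lemma.} {\em Let $A\subset\Qb$ be a set of $s\ge2$ elements which is stable under ${\rm Gal}(\Qb/k)$. There are $u_j\in k(y)$ of degree $s$, converging to the identity locally uniformly on $T\setminus A$, such that $u_j(A)\subset k$ and such that at most $s-1$ critical values of $u_j$ lie outside $\PP^1(k)$.}

{\em Proof.} Let $P=\prod_{\alpha\in A}(y-\alpha)$. For a complex polynomial $G$ of degree less than $s$ write $G/P=\sum c_\alpha/(y-\alpha)$. Its derivative is $-W_G/P^2$, where
\[W_G=GP'-G'P=\sum_{\alpha\in A}c_\alpha\Big(\frac{P}{y-\alpha}\Big)^2.\]
The linear map $G\mapsto W_G$ is injective and defined over $k$. Its image $\cW$ has dimension $s$ and defines a linear system of degree $2s-2$ without base points. By Bertini's theorem, for a dense set of $G$ all $c_\alpha$ are non-zero and $W_G$ has $2s-2$ distinct zeros in $\CC$.

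Fix such a $G$. An element of $\cW$ vanishing at all these zeros is a multiple of $W_G$. Therefore some $s-1$ of them impose independent conditions on $\cW$. Move these $s-1$ points slightly, into $k$. The new conditions cut out a line in $\cW$ which is defined over $k$ and is close to $\CC W_G$. It follows that the $G\in k[y]$ for which all $c_\alpha$ are non-zero and $W_G$ has at least $s-1$ distinct zeros in $k$ are dense among all $G$. For these, $G/P$ has degree $s$ and has at most $s-1$ critical points outside $\PP^1(k)$.

Fix $\alpha_0\in A$. Choose such polynomials $G_j$ with $c_{\alpha_0}\to1$ and all other $c_\alpha\to0$, and choose $a_j\in k$ with $a_j\to\alpha_0$. Then $u_j=a_j+P/G_j$ has the required properties. \eop

{\bf (4.4) Proposition.} {\em If all critical values of $g:X\to T$ lie in $\PP^1(\Qb)$ then $\rho_g\in\cE$.}

{\em Proof.} Let $A(g)$ be the set of conjugates over $k$ of the critical values of $g$ outside $\PP^1(k)$. We use induction on $s=|A(g)|$. The case $s=0$ is Proposition~(4.2), and $s=1$ is impossible.

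Let $n=\deg g$, let $N$ be a positive integer and put $f=\ell_N\circ g$. Then $\rho_f=N\rho_g$ and $|A(f)|\le s$. If the inequality is strict we are done. Otherwise apply Lemma~(4.3) to $A(f)$. We have $|A(u_j\circ f)|<s$, so
\[\rho_{N,j}=N^{-1}\rho_{u_j\circ f}\in\cE.\]
For fixed $N$ the quotients $\rho_{N,j}/\rho_g$ tend to $1$ locally uniformly outside a finite set, and hence in measure.

The ramification indices of $f$ are at most $3n$. So a sufficiently small disc about any point of $X$ contains at most $3ns$ points of each fibre of $u_j\circ f$. By Lemma~(2.3)(a) and Corollary~(2.2),
\[\limsup_{j\to\infty}\|d_{\rho_{N,j}}-d_{\rho_g}\|_\infty\le\frac{2(6ns+1)\Delta}{N}.\]

Let $\varphi$ be a continuous function on $X$. Its averages over the fibres of $g$, counted with multiplicities, form a continuous function $\varphi_1$ on $T$. The average of $\varphi$ over a fibre of $f$ is the average of $\varphi_1\circ y$ over a coset of the $N$-torsion subgroup of $E$. As $N\to\infty$ it tends, uniformly in the fibre, to
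\[\int\varphi_1\,dm_T=\int\varphi\,dm_{\rho_g}.\]
The area form of $\rho_{N,j}$ is pulled back along $f$, so $\int\varphi\,dm_{\rho_{N,j}}$ is a mean of these fibre averages. Hence $m_{\rho_{N,j}}\to m_{\rho_g}$ as $N\to\infty$, uniformly in $j$. Choosing $j=j(N)$ large enough we obtain $\rho_{N,j(N)}\to\rho_g$. \eop

{\bf (4.5) Theorem.} {\em For a compact connected Riemann surface $X$, the conditions (i)--(iv) of the introduction are equivalent.}

{\em Proof.} Each of (ii), (iii) and (iv) implies that $X$ has a Belyi map, and hence implies (i). Assume (i). Then (ii) holds by Theorem~(1.3).

The maps $X\to T$ of a given degree are the complex points of a quasi-projective scheme over $\Qb$. Its algebraic points are dense in the complex topology. So every non-constant $g$ is a uniform limit of maps defined over $\Qb$, and $\rho_g\in\cE$ by Lemma~(2.4) and Proposition~(4.4). Thus $\cE=\cM$, and (iii) follows from Theorem~(3.3). Finally (iv) follows from (iii) and Lemma~(2.5). \eop

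{\bf (4.6) Question.} The maps $u_j$ of Lemma~(4.3) insert regions of small diameter which multiply the total area by $s$. This is why (iii) concerns only normalized areas. Can the triangulations in (iii) be chosen so that the conformal factors also converge in $L^2$? Can they be chosen with bounded vertex degrees?

\end{document}
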